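\documentclass[11pt]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Bcl}{\overline B}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Convergence from unlabelled distances]{Gromov-Hausdorff-weak convergence from unlabelled distances}
\author{Claude}
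\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Athreya, L\"ohr and Winter proved that metric measure spaces converge Gromov-Hausdorff-weakly to a compact limit if and only if all distance matrix distributions converge and a lower mass-bound holds. We show that the matrices are not needed. It suffices to know the laws of two unordered lists: the distances between two independent samples, and the distances from one of the samples to the root. The corresponding test functions characterize Gromov-weak and Gromov-vague convergence without any compactness assumption, and they are convergence determining for random metric probability measure spaces. In particular, this strengthens Gromov's reconstruction theorem. Neither of the two sample sizes can be kept bounded.

We also show that, given a compact limit, the lower mass-bound can be replaced by one inequality for a single bounded functional of the support. For random spaces only the expectation of this functional has to be controlled.
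\end{abstract}

\maketitle

\section{Introduction}

This paper is about the amount of information needed to prove that metric measure spaces converge in the \emph{Gromov-Hausdorff-weak topology}, that is, that they can be embedded into one space in which the measures converge weakly and their supports converge in Hausdorff distance.

\smallskip\noindent
{\bf The known criteria. }
By Gromov's reconstruction theorem \cite[Chapter~$3\frac12$]{Gro99}, a metric measure space is determined by the laws of the distance matrices of its finite samples. Convergence of these laws is \emph{Gromov-weak convergence} \cite{GPW09}. It does not see parts of the space which carry vanishing mass. The main theorem of Athreya, L\"ohr and Winter \cite[Theorem~6.1]{ALW16} states that Gromov-Hausdorff-weak convergence to a compact limit amounts to Gromov-weak convergence together with a uniform lower bound on the masses of balls.

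Versions for random spaces can be found in \cite{ANS24} and \cite[Lemma~13]{HP26}. Alternatively, one may replace the lower mass-bound by Gromov-Hausdorff convergence of the supports (see \cite{BR21}, \cite[Lemma~A.2]{BBKK23}, and \cite[Theorem~4.41]{DW26} for trees). All these criteria start from the convergence of the full distance matrices.

\smallskip\noindent
{\bf Forgetting the labels. }
A distance matrix records which distance belongs to which pair of points. So do the linear combinations of its entries used in the Cram\'er-Wold device. Without these labels, information is lost. A generic finite set in Euclidean space is determined by the list of its distances \cite{BK04}, but the distance distribution of a metric measure space fails to be a complete invariant already for plane curves and for trees \cite{MN22}. One may hope to do better by using the whole \emph{law} of the list, for all sample sizes. For graph limits this is a question of S\'os (see \cite{CKP21}).

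For a space $(X,r,\rho,\mu)$ with root $\rho$, we consider two samples and the functions
\begin{equation}\label{e:Z}
 Z^{f,g}_{k,l}:=\int\mu^{\otimes k}(\dd x)\int\mu^{\otimes l}(\dd y)\,
 \prod_{j=1}^l g\big(r(\rho,y_j)\big)\prod_{i=1}^k\prod_{j=1}^l f\big(r(x_i,y_j)\big).
\end{equation}
Here $f$ and $g$ are functions of one real variable, and the same $f$ is applied to every pair. Thus the integrand ignores all distances within a sample, and it is invariant under all $(kl)!$ permutations of the distances between the samples. The family \eqref{e:Z} is not closed under multiplication, so the usual argument that a class of test functions is convergence determining does not apply. It is not even evident that the family separates spaces.

\smallskip\noindent
{\bf The improved criterion. }
Our main results (Theorems~\ref{T:main} and~\ref{T:random}) say that Gromov-Hausdorff-weak convergence to a compact limit, deterministic or in law, is equivalent to the following two conditions:
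\begin{enumerate}
\item the functions \eqref{e:Z}, respectively their expectations, converge;
\item either the lower mass-bound holds, or the (expected) value of one bounded \emph{packing functional} does not drop in the limit.
\end{enumerate}
With the first alternative in (2), this gives the conclusion of \cite[Theorem~6.1]{ALW16} from a small subfamily of its test functions. The second alternative asks for less than Gromov-Hausdorff convergence of the supports.

The treatment of (2) is elementary. The main work is to show that (1) implies Gromov-weak convergence (Theorem~\ref{T:det}). We show that many sample points which lie close together can be detected in the unordered list, up to terms which are known by induction, and can then serve as a label. Since points of the same sample do not interact in \eqref{e:Z}, the weight of such a cluster is a moment sequence in its size. This allows us to shrink the cluster again. Duplicating vertices in order to produce moments is a standard device for graph limits (see \cite{Lov12}), and the method of moments for ball masses is familiar from the theory of Gromov-weak convergence (see \cite{GPW09,Jan20}).

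\subsection*{Outline}
Section~\ref{S:setting} fixes the notation and states the results we quote. In Section~\ref{S:labels} we recover labelled information from \eqref{e:Z}. In Section~\ref{S:det} we deduce Gromov-weak and Gromov-vague convergence. Section~\ref{S:gap} contains the criteria for Gromov-Hausdorff-weak and -vague convergence. In Section~\ref{S:examples} we give an application and show that several natural further reductions are impossible.

\section{The topologies and the two-sample functions}\label{S:setting}

In this section we recall the setting of \cite{ALW16} and introduce the test functions.

A \emph{metric measure space} $\cX=(X,r,\rho,\mu)$ is a complete, separable metric space with a root $\rho$ and a Borel measure $\mu$ which is finite on bounded sets. Two such spaces are identified if there is a root and measure preserving isometry between the sets $\supp(\mu)\cup\{\rho\}$. We write $\XX$ for the set of all of them, and $\XX_{\rm fin}$, $\XX_1$, $\XX_{\rm c}$ for the subsets on which $\mu$ is finite, is a probability measure, or has compact support, respectively. Elements of $\XX_{\rm c}$ are called \emph{compact}. We put $h(x):=r(\rho,x)$.

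Let $\nu_m(\cX)$ be the image of $\mu^{\otimes m}$ under $(y_1,\dots,y_m)\mapsto(r(y_i,y_j))_{0\le i<j\le m}$, where $y_0:=\rho$. In $\XX_{\rm fin}$, we say that $\cX_n\to\cX$ \emph{Gromov-weakly} if $\nu_m(\cX_n)\to\nu_m(\cX)$ weakly for all $m$. We say that $\cX_n\to\cX$ \emph{Gromov-Hausdorff-weakly} if the supports and roots embed isometrically into one metric space such that the roots coincide, the measures converge weakly, and the supports converge in Hausdorff distance. In $\XX$, \emph{Gromov-vague} and \emph{Gromov-Hausdorff-vague} convergence mean the respective convergence of the restrictions to the closed balls $\Bcl(\rho,R)$, for all but countably many $R>0$. The \emph{lower mass functions} are
\[
 \fm^R_\delta(\cX):=\inf\big\{\mu(\Bcl(x,\delta)):x\in\supp(\mu),\ h(x)<R\big\},
 \qquad \fm_\delta:=\inf_{R>0}\fm_\delta^R .
\]

We use the following known results.
\begin{enumerate}
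\item[(F1)] In $\XX_{\rm fin}$, $\cX$ is compact and $\cX_n\to\cX$ Gromov-Hausdorff-weakly if and only if $\cX_n\to\cX$ Gromov-weakly and $\liminf_n\fm_\delta(\cX_n)>0$ for all $\delta>0$. The same holds in $\XX$ for the vague topologies, with ``$\supp(\mu)$ is Heine-Borel'' in place of compactness and all $\fm^R_\delta$ in place of $\fm_\delta$ \cite[Theorem~6.1, Corollary~6.2]{ALW16}.
\item[(F2)] If $\cX_n\to\cX$ Gromov-weakly, then the supports and roots embed isometrically into one metric space such that the roots coincide and the measures converge weakly \cite[Proposition~4.1, Remark~2.8]{ALW16}.
\item[(F3)] $\XX_1$ is Polish in the Gromov-weak topology, and $\fm_\delta$ is upper semi-continuous on it. $\XX_{\rm c}\cap\XX_1$ is Polish in the Gromov-Hausdorff-weak topology \cite[Lemma~3.2, Section~5]{ALW16}.
\item[(F4)] Random elements of $\XX_1$ converge Gromov-weakly in law if and only if the mean measures $\E[\nu_m(\cX_n)]$ converge weakly to $\E[\nu_m(\cX)]$ for all $m$. This is Le~Cam's theorem \cite[Theorem~2.7]{Loh13}, applied to the multiplicatively closed family of bounded functions $\int\varphi\,\dd\nu_m$, which induces the topology.
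\end{enumerate}

Let $\cC$ be the set of continuous functions $\R_+\to[0,1]$, and $\cC_c$ the subset of those with compact support.

\begin{definition}[two-sample functions]
For $k\in\N_0$, $l\in\N$ and measurable $f,g\colon\R_+\to[0,1]$, define $Z^{f,g}_{k,l}(\cX)$ by \eqref{e:Z}. If $\cX$ is a possibly random element of\/ $\XX_1$ and, given $\cX$, the points $U_1,U_2,\dots$ are independent with law $\mu$, put
\[
 W_k^{f,g}(\cX):=\int\mu(\dd y)\,g(h(y))\prod_{i=1}^kf\big(r(U_i,y)\big).
\]
\end{definition}

The number $Z^{f,g}_{k,l}(\cX)$ is finite if $\mu$ is finite or if $f,g$ have compact support. The random variable $W^{f,g}_k(\cX)$ takes values in $[0,1]$, and
\begin{equation}\label{e:moments}
 \E\big[W^{f,g}_k(\cX)^l\big]=\E\big[Z^{f,g}_{k,l}(\cX)\big].
\end{equation}

\section{Recovering the labels}\label{S:labels}

In this section we pass from the two-sample functions to labelled, discretized distances. Throughout, $\cX_n$, $n\in\N\cup\{\infty\}$, are random elements of $\XX$. We assume that for every $R>0$ there is a constant $c_R$ with
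\begin{equation}\label{e:A1}
 \mu_n\big(\Bcl(\rho_n,R)\big)\le c_R\quad\text{almost surely, for all }n\in\N\cup\{\infty\},
\end{equation}
and that
\begin{equation}\label{e:A2}
 \E\big[Z^{f,g}_{k,l}(\cX_n)\big]\to\E\big[Z^{f,g}_{k,l}(\cX_\infty)\big]
 \quad\text{for all }k\in\N_0,\ l\in\N,\ f,g\in\cC_c.
\end{equation}
Call $\tau>0$ \emph{regular} if, almost surely, $\mu_\infty\{h=\tau\}=0$ and $\mu_\infty^{\otimes2}\{r=\tau\}=0$. By \eqref{e:A1}, all but countably many $\tau$ are regular.

\begin{definition}[grids, colours and blocks]
A \emph{grid} consists of compact intervals $I_0=[0,\eta],I_1,\dots,I_J\subseteq\R_+$, where $\eta>0$, whose mutual distances exceed $2\eta$ and whose positive endpoints are regular.

A configuration $(x_1,\dots,x_k;y_1,\dots,y_l)$, $l\ge1$, in a pointed metric space is \emph{admissible} if all $r(x_i,y_j)$ and all $h(y_j)$ lie in $\bigcup_aI_a$. The pair $(x_i,y_j)$ has \emph{colour} $a$ if $r(x_i,y_j)\in I_a$, and the point $y_j$ has \emph{colour} $a$ if $h(y_j)\in I_a$. The labelled array of all these colours is the \emph{pattern} of the configuration.

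We call $x_i$ and $y_j$ \emph{neighbours} if their pair has colour $0$. This defines a bipartite graph on the $k+l$ indices. A \emph{block} is a connected component with at least one edge.
\end{definition}

Fix a grid. We speak of $x$-points and $y$-points. Points with different indices are counted separately, even if they coincide in the space.

\begin{lemma}[blocks behave like single points]\label{L:block}
In an admissible configuration, two $x$-points of the same block form the same colour with any given $y$-point. Two $y$-points of the same block have the same colour, and form the same colour with any given $x$-point. In particular, every block is a complete bipartite graph.
\end{lemma}

\begin{proof}
Two points with a common neighbour are at distance at most $2\eta$. Their distances to any third point therefore cannot lie in different intervals of the grid. Now follow a path in the block.
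\end{proof}

The next definition interpolates between unordered lists and patterns. It labels $q$ blocks and only counts colours elsewhere.

\begin{definition}[$q$-events]\label{D:event}
Let $q\in\N_0$. Fix the sample sizes and disjoint sets of indices $G_1,\dots,G_q$, and call the set of all other indices the \emph{rest}. If $G_1,\dots,G_q$ are blocks of an admissible configuration, its \emph{data} are:
\begin{enumerate}
\item for all $u,v\le q$, the colour between the $x$-points of $G_u$ and the $y$-points of $G_v$, and the colour of the $y$-points of $G_v$;
\item for all $u\le q$ and all $a$, the number of $x$-points in the rest which form colour $a$ with the $y$-points of $G_u$, and the number of $y$-points in the rest which form colour $a$ with the $x$-points of $G_u$;
\item for all $a$, the number of $y$-points of colour $a$ in the rest, and the number of pairs of colour $a$ within the rest.
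\end{enumerate}
A \emph{$q$-event} is the condition that the configuration is admissible, has $G_1,\dots,G_q$ as blocks, and has prescribed data. We only consider data which occur in some pointed metric space.
\end{definition}

For such an event $A$ put $[A]_n:=\E[\mu_n^{\otimes(k+l)}(A)]$, and say that $A$ \emph{converges} if $[A]_n\to[A]_\infty$. All points of an admissible configuration lie in a ball around the root whose radius depends only on the grid. Hence $[A]_n$ is bounded in $n$ by \eqref{e:A1}.

\begin{proposition}[labelling blocks]\label{P:label}
Under \eqref{e:A1} and \eqref{e:A2}, every $q$-event converges, for every $q\in\N_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the case $q=0$. }
Let $f=\sum_a\alpha_a\one_{I_a}$ and $g=\sum_a\beta_a\one_{I_a}$ with $\alpha_a,\beta_a\in[0,1]$. Both can be approximated from above and from below by functions in $\cC_c$ with a common compact support, pointwise outside the positive endpoints of the grid. These endpoints are regular, and $Z^{f,g}_{k,l}$ is monotone in $f$ and $g$. By dominated convergence for $n=\infty$, \eqref{e:A2} therefore extends to $f$ and $g$.

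Now $\E[Z^{f,g}_{k,l}(\cX_n)]$ is a polynomial in $(\alpha,\beta)$ of degree at most $kl+l$. Its coefficients are the numbers $[A]_n$, where $A$ runs through the $0$-events with sample sizes $k,l$. Pointwise convergence on a cube implies convergence of the coefficients.

\smallskip
Assume from now on that all $q$-events converge. We treat the $(q+1)$-events by a second induction, on the number $t$ of $y$-points in the rest. So let $A$ be a $(q+1)$-event whose rest has $s\ge0$ $x$-points and $t\ge0$ $y$-points, and assume that all $(q+1)$-events with fewer than $t$ $y$-points in the rest converge. For $\kappa,\lambda\in\N$, let $A(\kappa,\lambda)$ be the event which has the same data as $A$, but in which $G_{q+1}$ consists of $\kappa$ $x$-points and $\lambda$ $y$-points.

\smallskip
\emph{Step 2: a large block. }
We show that $A(\kappa,\lambda)$ converges if
\begin{equation}\label{e:large}
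 \lambda>(s+1)t\quad\text{and}\quad\kappa>s(\lambda+t).
\end{equation}
Merge $G_{q+1}$ and the rest into one set $H$. It has $k:=\kappa+s$ $x$-points and $l:=\lambda+t$ $y$-points. The data of a $(q+1)$-event determine the data after this merging. Thus $A(\kappa,\lambda)$ is contained in a $q$-event $B$ with rest $H$. For the same reason, any $(q+1)$-event with the same sample sizes and the same $G_1,\dots,G_q$ is either contained in $B$ or disjoint from it.

The number $F$ of pairs in $H$ with non-zero colour is constant on $B$. On $A(\kappa,\lambda)$ it equals $\kappa t+s\lambda$ plus a number between $0$ and $st$. Hence
\begin{equation}\label{e:F}
 s(\lambda-t)\le F-kt\le s\lambda .
\end{equation}
As $s\lambda<k$, we have $F<k(t+1)$. So in \emph{every} configuration in $B$, some $x$-point of $H$ has at least $l-t=\lambda$ neighbours. Its block $G$ is contained in $H$. Since $\lambda>l/2$, it is the only block in $H$ with at least $\lambda$ $y$-points. Sorting the configurations by $G$ and by the resulting data, we write $B$ as a finite disjoint union of $(q+1)$-events. In each of them the rest $H\setminus G$ has $t'\le t$ $y$-points. Those with $t'<t$ converge by assumption.

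Consider one with $t'=t$, and let $s'$ be the number of $x$-points in its rest. Then \eqref{e:F} also holds with $s'$ in place of $s$. By \eqref{e:large},
\[
 (s+1)(\lambda-t)>s\lambda\quad\text{and}\quad(s-1)\lambda<s(\lambda-t),
\]
which forces $s'=s$. So $G$ has $\kappa$ $x$-points and $\lambda$ $y$-points. The data of this event can now be read off from those of $B$ by division with remainder:
\begin{itemize}
\item Each count of $x$-points in $H$ equals $\kappa e+d$. Here $e\in\{0,1\}$ says whether the $x$-points of $G$ have the property in question, and $d\le s<\kappa$ is the count in $H\setminus G$.
\item Likewise, each count of $y$-points in $H$ equals $\lambda e+d$ with $d\le t<\lambda$.
\item The number of pairs of colour $a\ne0$ in $H$ equals $\kappa d_1+\lambda d_2+d_3$. Here $d_1\le t$ and $d_2\le s$ count the $y$-points and the $x$-points of $H\setminus G$ which form colour $a$ with $G$, and $d_3\le st$ counts the pairs within $H\setminus G$. By \eqref{e:large}, $\lambda d_2+d_3<\kappa$ and $d_3<\lambda$. For $a=0$ we have $d_1=d_2=0$, and the number equals $\kappa\lambda+d_3$.
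\end{itemize}
The data are therefore those of $A$. Conversely, each of the $\binom ks\binom lt$ choices of $G$, with these data, gives an event contained in $B$. By exchangeability,
\[
 [B]_n=\binom ks\binom lt\,[A(\kappa,\lambda)]_n+\sum_{A'}[A']_n ,
\]
where the finite sum is over the events with $t'<t$. As $B$ and all $A'$ converge, so does $A(\kappa,\lambda)$.

\smallskip
\emph{Step 3: shrinking the block. }
Fix $\lambda>(s+1)t$, and freeze all points except the $x$-points of $G_{q+1}$. No condition in Definition~\ref{D:event} involves a distance between two $x$-points. By Lemma~\ref{L:block}, it makes no difference whether the prescribed colours and counts are required of one $x$-point of $G_{q+1}$ or of each. Thus $A(\kappa,\lambda)$ consists of a condition on the frozen points, and the requirement that each of the $\kappa$ other points lies in one and the same set $S$. This set depends on the frozen points, but neither it nor the condition depends on $\kappa$. All points may be restricted to a fixed ball around the root. By Fubini's theorem and \eqref{e:A1},
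\[
 [A(\kappa,\lambda)]_n=\int z^\kappa\,\sigma_n(\dd z),\qquad\kappa\in\N,
\]
where $z$ stands for $\mu_n(S)$, and the measures $\sigma_n$ have uniformly bounded mass and live on a common interval $[0,c]$.

By Step~2, these moments converge for $\kappa>s(\lambda+t)$. By the Stone-Weierstrass theorem, the corresponding monomials span a dense subspace of the continuous functions on $[0,c]$ which vanish at $0$. Hence $A(\kappa,\lambda)$ converges for all $\kappa\ge1$ and all $\lambda>(s+1)t$.

Now fix any $\kappa\ge1$, and repeat the argument with the $y$-points of $G_{q+1}$. It follows that $A(\kappa,\lambda)$ converges for all $\kappa,\lambda\ge1$. In particular $A$ converges, which completes both inductions.
\end{proof}

\begin{cor}[convergence of patterns]\label{C:pattern}
Consider a pattern in which every point has a neighbour. Then the event that the configuration is admissible and has this pattern converges.
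\end{cor}

\begin{proof}
By Lemma~\ref{L:block}, the event is either impossible or a $q$-event with empty rest.
\end{proof}

\section{Gromov-weak and Gromov-vague convergence}\label{S:det}

In this section we show that the two-sample functions are convergence determining. Corollary~\ref{C:pattern} gives access to the distance between $y_i$ and $y_j$ through a neighbour of $y_i$. Asking for neighbours biases the sample, and we first remove this bias.

\begin{proposition}[recovering the distance matrices]\label{P:matrix}
Under \eqref{e:A1} and \eqref{e:A2}, $\E[\nu_m(\cX_n)]\to\E[\nu_m(\cX_\infty)]$ vaguely, for every $m\in\N$.
\end{proposition}

\begin{proof}
By \eqref{e:A1}, it suffices to consider a test function $\varphi$ with $|\varphi|\le1$ which is $1$-Lipschitz for the maximum norm and vanishes as soon as one entry exceeds some $R$. We write $\varphi(y)$ for its value at the distance matrix of $y=(y_1,\dots,y_m)$. Put $K:=\Bcl(\rho,R+1)$ and $c:=1\vee c_{R+1}$. Fix $\eps\in(0,1)$ and $g\in\cC_c$ with $g=1$ on $[0,R+1]$.

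\smallskip
\emph{Step 1: choice of the grid. }
Define measures $\gamma_n$ on $\R_+$ by
\[
 \int f\,\dd\gamma_n=\E\big[Z^{f,g}_{1,1}(\cX_n)\big]+\E\Big[\int f(h(y))\,\mu_n(\dd y)\Big].
\]
The last term is the expectation of a two-sample function with $(k,l)=(0,1)$, so $\gamma_n\to\gamma_\infty$ vaguely. Choose $0=\tau_0<\tau_1<\dots<\tau_J$ with increments at most $\eps$, with $\tau_J>2R+2$, and with $\tau_1,\dots,\tau_J$ regular. For small $\eta\in(0,\eps)$ put
\[
 I_0:=[0,\eta],\qquad I_a:=[\tau_{a-1}+4\eta,\tau_a]\quad(1\le a\le J),
\]
and
\[
 C:=[\tfrac\eta2,5\eta]\cup\bigcup_{a=1}^J[\tau_a-\eta,\tau_a+5\eta].
\]
As $\gamma_\infty(C)\to0$ for $\eta\downarrow0$, we can fix $\eta$ such that the $I_a$ form a grid and $\gamma_\infty(C)<\eps$. Since $C$ is compact, also $\gamma_n(C)<\eps$ for large $n$. For $u\in[0,\tau_J]\setminus C$, the set $[u-\frac\eta2,u+\frac\eta2]\cap\R_+$ lies in a single $I_a$.

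\smallskip
\emph{Step 2: most samples are good. }
Choose $f\in\cC_c$ with $f(0)=1$ and support in $[0,\frac\eta2]$. Let $\theta_n$ be the expected image of the measure $g(h(y))\mu_n(\dd y)$ under $y\mapsto\int f(r(x,y))\,\mu_n(\dd x)$. The $\theta_n$ live on a common compact interval and have the moments $\E[Z^{f,g}_{k,1}(\cX_n)]$, $k\ge0$. Hence they converge weakly to $\theta_\infty$. We have $\theta_\infty(\{0\})=0$, because $\mu_\infty$-almost every point lies in the support. So there is $\zeta>0$ with $\theta_n([0,\zeta])<\eps$ for $n=\infty$ and for all large $n$.

Call $y\in K^m$ \emph{good} if no $h(y_i)$ and no $r(y_i,y_j)$ lies in $C$, and $\mu_n(\Bcl(y_i,\frac\eta2))>\zeta$ for all $i$. A union bound gives, for $n=\infty$ and for all large $n$,
\begin{equation}\label{e:bad}
 \E\big[\mu_n^{\otimes m}\{y\in K^m:y\text{ is not good}\}\big]\le3m^2c^m\eps .
\end{equation}

\smallskip
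\emph{Step 3: removing the bias. }
Let $a=(a_{ij})$ run through the $m\times m$ matrices of colours with zero diagonal, and $b=(b_j)$ through the vectors of $m$ colours. Let $\varphi_{a,b}$ be the value of $\varphi$ at the array with entries $\min I_{b_j}$ in position $(0,j)$ and $\min I_{a_{ij}}$ in position $(i,j)$, $1\le i<j\le m$. With $\psi(z):=1\wedge(z/\zeta)$, put
\begin{align*}
 S^a_i(y)&:=\{x:r(x,y_j)\in I_{a_{ij}}\text{ for all }j\le m\},\\
 \Psi_n(y)&:=\sum_{a,b}\varphi_{a,b}\prod_{i=1}^m\one_{I_{b_i}}(h(y_i))\,\psi\big(\mu_n(S_i^a(y))\big).
\end{align*}
For $k_1,\dots,k_m\ge1$, the number
\[
 \E\Big[\int\mu_n^{\otimes m}(\dd y)\prod_{i=1}^m\one_{I_{b_i}}(h(y_i))\,\mu_n(S^a_i(y))^{k_i}\Big]
\]
is the weight $[\,\cdot\,]_n$ of the pattern in which the $y$-points have colours $b$ and the $i$-th row of $a$ is repeated $k_i$ times. Since $a_{ii}=0$, every point of this pattern has a neighbour, and Corollary~\ref{C:pattern} applies. The masses involved are uniformly bounded, and on bounded intervals $\psi$ is a uniform limit of polynomials without constant term. Therefore
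\begin{equation}\label{e:Psi}
 \E\Big[\int\Psi_n\,\dd\mu_n^{\otimes m}\Big]\longrightarrow\E\Big[\int\Psi_\infty\,\dd\mu_\infty^{\otimes m}\Big].
\end{equation}

It remains to compare $\Psi_n$ with $\varphi$. If $x\in S^a_i(y)$ and $x'\in S^{a'}_i(y)$, then $r(x,x')\le2\eta$, so the $i$-th rows of $a$ and $a'$ agree. Hence at most one summand of $\Psi_n(y)$ is non-zero, and $|\Psi_n|\le1$. The intervals of the grid have length at most $\eps<1$, so $\Psi_n$, like $\varphi$, vanishes outside $K^m$.

If $y$ is good, choose $a$ and $b$ with $r(y_i,y_j)\in I_{a_{ij}}$ and $h(y_j)\in I_{b_j}$. By Step~1, $\Bcl(y_i,\frac\eta2)\subseteq S^a_i(y)$ for all $i$. Thus $\Psi_n(y)=\varphi_{a,b}$, which differs from $\varphi(y)$ by at most $\eps$. Together with \eqref{e:bad}, this yields
\[
 \E\Big[\int|\Psi_n-\varphi|\,\dd\mu_n^{\otimes m}\Big]\le7m^2c^m\eps
\]
for $n=\infty$ and for all large $n$. As $\eps$ was arbitrary, the claim follows from \eqref{e:Psi}.
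\end{proof}

\begin{theorem}[two-sample functions determine convergence]\label{T:det}$ $
\begin{enumerate}
\item In $\XX$, $\cX_n\to\cX$ Gromov-vaguely if and only if $Z^{f,g}_{k,l}(\cX_n)\to Z^{f,g}_{k,l}(\cX)$ for all $k\in\N_0$, $l\in\N$ and $f,g\in\cC_c$.
\item In $\XX_{\rm fin}$, $\cX_n\to\cX$ Gromov-weakly if and only if the same holds for all $f,g\in\cC$.
\item Random elements $\cX_n$ of\/ $\XX_1$ converge Gromov-weakly in law to a random element $\cX$ of\/ $\XX_1$ if and only if, for each $k\in\N_0$ and $f,g\in\cC$ separately, $W^{f,g}_k(\cX_n)$ converges in law to $W^{f,g}_k(\cX)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{e:moments}, the condition in (3) is equivalent to the convergence of all $\E[Z^{f,g}_{k,l}(\cX_n)]$ to $\E[Z^{f,g}_{k,l}(\cX)]$.

\smallskip
\emph{``only if'' } $Z^{f,g}_{k,l}$ is the integral of a bounded, continuous function against $\nu_{k+l}$. For $f,g\in\cC_c$, it is not changed by restricting the space to a sufficiently large ball.

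\smallskip
\emph{``if'' } Assumption \eqref{e:A1} is trivial in (3). In (1) and (2) it follows from the case $(k,l)=(0,1)$. So Proposition~\ref{P:matrix} applies.

In (1), let $\mu\{h=R\}=0$. The distance matrix distribution of the restriction to $\Bcl(\rho,R)$ is the restriction of $\nu_m$ to the compact set of arrays with entries at most $R$ in positions $(0,j)$ and at most $2R+1$ elsewhere. The boundary of this set in $\R_+^{\binom{m+1}2}$ is $\nu_m(\cX)$-null, so the restricted measures converge weakly.

In (2), the choice $(k,l)=(0,1)$, $g\equiv1$ shows that the total masses converge. In (3), all $\E[\nu_m]$ are probability measures. In both cases vague convergence thus implies weak convergence, and for (3) we conclude with (F4).
\end{proof}

Applied to constant sequences, the theorem gives the following.

\begin{cor}[reconstruction without labels]\label{C:rec}
An element of\/ $\XX_1$, and more generally the law of a random element of\/ $\XX_1$, is determined by the laws of the pairs of multisets
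\[
 \big(\{r(U_i,V_j):i\le k,\ j\le l\},\ \{r(\rho,V_j):j\le l\}\big),\qquad k\in\N_0,\ l\in\N,
\]
where, given the space, all $U_i$ and $V_j$ are independent with law $\mu$.
\end{cor}

For a given sequence, even one generic pair $(f,g)$ decides about convergence.

\begin{cor}[a generic pair suffices]\label{C:generic}
In Theorem~\ref{T:det}(3), let $D$ be the set of pairs $(f,g)\in\cC^2$ for which $W_k^{f,g}(\cX_n)$ converges in law to $W_k^{f,g}(\cX)$ for all $k$. Then either $\cX_n\to\cX$ Gromov-weakly in law, or $D$ is closed and nowhere dense for the uniform norm.
\end{cor}

\begin{proof}
For fixed $k,l$, the maps $(f,g)\mapsto\E[Z^{f,g}_{k,l}(\cX_n)]$ are Lipschitz, uniformly in $n$. So $D$ is closed. On any segment in $\cC^2$ these maps are polynomials of degree at most $kl+l$. If the segment starts at an interior point of $D$, the polynomials converge to the one of $\cX$ on an interval, and hence on the whole segment. Thus $D=\cC^2$ as soon as $D$ has an interior point.
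\end{proof}

\section{Closing the gap with less information}\label{S:gap}

In this section we prove the criteria for Gromov-Hausdorff-weak and -vague convergence. We begin with the functional which can take the place of the lower mass-bound. It depends on the measure only through its support.

\begin{definition}[packing functional]
For $\cX\in\XX_{\rm fin}$ with $\mu\neq0$ and for $k\ge2$, let
\[
 p_k(\cX):=\sup_{x_1,\dots,x_k\in\supp(\mu)}\ \min_{i<j}r(x_i,x_j),
 \qquad
 \fp(\cX):=\sum_{k\ge2}2^{-k}\big(1\wedge p_k(\cX)\big).
\]
\end{definition}

\begin{lemma}[semi-continuity]\label{L:lsc}
The functions $p_k$ and $\fp$ are Gromov-weakly lower semi-continuous. Moreover, $\fp$ is continuous under Gromov-Hausdorff convergence of the supports, and hence Gromov-Hausdorff-weakly.
\end{lemma}

\begin{proof}
We have $p_k(\cX)>u$ if and only if $\nu_k(\cX)$ charges the open set of arrays whose entries in positions $(i,j)$, $1\le i<j\le k$, all exceed $u$. The first claim thus follows from the Portmanteau theorem and Fatou's lemma. If two supports are at Hausdorff distance $\delta$ in some metric space, their values of $1\wedge p_k$ differ by at most $2\delta$.
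\end{proof}

\begin{theorem}[criterion for Gromov-Hausdorff-weak convergence]\label{T:main}
Let $\cX$ and $\cX_n$, $n\in\N$, be in $\XX_{\rm fin}$, with non-zero measures. Consider the condition
\begin{equation}\label{e:Zconv}
 Z^{f,g}_{k,l}(\cX_n)\to Z^{f,g}_{k,l}(\cX)\quad\text{for all }k\in\N_0,\ l\in\N,\ f,g\in\cC.
\end{equation}
The following are equivalent.
\begin{enumerate}
\item $\cX$ is compact, and $\cX_n\to\cX$ Gromov-Hausdorff-weakly.
\item \eqref{e:Zconv} holds, and $\liminf_n\fm_\delta(\cX_n)>0$ for all $\delta>0$.
\item \eqref{e:Zconv} holds, $\cX$ is compact, and $\limsup_n\fp(\cX_n)\le\fp(\cX)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{T:det}, \eqref{e:Zconv} is equivalent to Gromov-weak convergence. Hence \emph{``1$\Leftrightarrow$2''} follows from (F1), and \emph{``1$\Rightarrow$3''} from Lemma~\ref{L:lsc}.

\smallskip
\emph{``3$\Rightarrow$1'' } We adapt the classical argument that a compact space is not isometric to a proper subset of itself (see \cite[Section~1.6]{BBI01}). Every summand of $\fp$ is lower semi-continuous, so the assumption and Fatou's lemma give
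\begin{equation}\label{e:pk}
 1\wedge p_k(\cX_n)\to1\wedge p_k(\cX)\quad\text{for all }k\ge2.
\end{equation}
By (F2), we may assume that $S:=\supp(\mu)$ and all $S_n:=\supp(\mu_n)$ lie in one metric space $(E,d)$, that the roots coincide, and that $\mu_n\to\mu$ weakly. Then $d(x,S_n)\to0$ for every $x\in S$, and this is uniform in $x$ because $S$ is compact.

Suppose that $S_n$ does not converge to $S$ in Hausdorff distance. Then there are $\eps\in(0,1)$ and, along a subsequence, points $z_n\in S_n$ with $d(z_n,S)\ge\eps$. Let $k\ge1$ be the largest number of points in $S$ with mutual distances at least $\eps$. By compactness, $k$ is finite and $p_{k+1}(\cX)<\eps$. On the other hand, we can approximate $k$ such points by points of $S_n$ and add $z_n$. This gives $\liminf p_{k+1}(\cX_n)\ge\eps$ along the subsequence, contradicting \eqref{e:pk}.
\end{proof}

We turn to random spaces. By (F3) and the Lusin-Souslin theorem, $\XX_{\rm c}\cap\XX_1$ is a Borel subset of $\XX_1$, and the Gromov-weak and Gromov-Hausdorff-weak topologies have the same Borel sets on it.

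\begin{theorem}[criterion for convergence in law]\label{T:random}
Let $\cX$ and $\cX_n$, $n\in\N$, be random elements of\/ $\XX_{\rm c}\cap\XX_1$. Consider the condition
\begin{equation}\label{e:Wconv}
 W^{f,g}_k(\cX_n)\to W^{f,g}_k(\cX)\text{ in law, for each }k\in\N_0\text{ and }f,g\in\cC.
\end{equation}
The following are equivalent.
\begin{enumerate}
\item $\cX_n\to\cX$ Gromov-Hausdorff-weakly in law.
\item \eqref{e:Wconv} holds, and $(1/\fm_\delta(\cX_n))_{n\in\N}$ is tight for every $\delta>0$.
\item \eqref{e:Wconv} holds, and $\limsup_n\E[\fp(\cX_n)]\le\E[\fp(\cX)]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{T:det}, \eqref{e:Wconv} is equivalent to Gromov-weak convergence in law.

\smallskip
\emph{``1$\Rightarrow$2'' and ``1$\Rightarrow$3'' } By (F3) and Prohorov's theorem, the laws of the $\cX_n$ are tight in the Gromov-Hausdorff-weak topology. By (F1), $\fm_\delta$ is bounded away from zero on every compact set of this topology. This gives (2), and (3) holds because $\fp$ is bounded and continuous.

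\smallskip
For the converse implications, it suffices to find in every subsequence a further one along which (1) holds.

\smallskip
\emph{``2$\Rightarrow$1'' } The pairs $\big(\cX_n,(1/\fm_{1/j}(\cX_n))_{j\in\N}\big)$ are tight in the Polish space $\XX_1\times\R^\N$. By Skorohod's representation theorem, we may assume that they converge almost surely along a subsequence. The limit of the first component has the law of $\cX$. Along the subsequence, almost surely $\liminf\fm_\delta(\cX_n)>0$ for all $\delta>0$, and (F1) applies.

\smallskip
\emph{``3$\Rightarrow$1'' } We may assume that $\cX_n\to\cX$ Gromov-weakly almost surely. Put $\Delta_n:=\fp(\cX_n)-\fp(\cX)$. By Lemma~\ref{L:lsc} and dominated convergence, $\E[\Delta_n^-]\to0$. As $\limsup_n\E[\Delta_n]\le0$, it follows that $\E|\Delta_n|\to0$. Along a subsequence, $\Delta_n\to0$ almost surely, and Theorem~\ref{T:main} applies.
\end{proof}

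By Corollary~\ref{C:generic}, it is enough to check \eqref{e:Wconv} on a somewhere dense set of pairs $(f,g)$. Finally, Theorem~\ref{T:det}(1) and (F1) give the localized statement.

\begin{cor}[criterion for Gromov-Hausdorff-vague convergence]
For $\cX$ and $\cX_n$, $n\in\N$, in $\XX$, the following are equivalent.
\begin{enumerate}
\item $\supp(\mu)$ is Heine-Borel, and $\cX_n\to\cX$ Gromov-Hausdorff-vaguely.
\item $Z^{f,g}_{k,l}(\cX_n)\to Z^{f,g}_{k,l}(\cX)$ for all $k\in\N_0$, $l\in\N$ and $f,g\in\cC_c$, and $\liminf_n\fm^R_\delta(\cX_n)>0$ for all $\delta,R>0$.
\end{enumerate}
\end{cor}

\section{Examples and limits of the criterion}\label{S:examples}

In this section we first describe a situation in which the packing condition makes all volume estimates unnecessary. We then show which parts of the hypotheses cannot be omitted.

\begin{example}[approximation from below]
Let $\cX_n$ and $\cX$ be random elements of\/ $\XX_{\rm c}\cap\XX_1$. Assume that each $\cX_n$ can be coupled with $\cX$ such that $\supp(\mu_n)$ is the image of a subset of\/ $\supp(\mu)$ under a $1$-Lipschitz map. The map need not relate the measures in any way. Taking preimages shows that $p_k(\cX_n)\le p_k(\cX)$ for all $k$, so $\E[\fp(\cX_n)]\le\E[\fp(\cX)]$. Hence \eqref{e:Wconv} alone implies Gromov-Hausdorff-weak convergence in law.\hfill$\qed$
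\end{example}

\begin{example}[both samples have to be large]
Fix $M\in\N$. By \cite{CFI92} together with \cite{Dvo10}, there are non-isomorphic finite graphs $\Gamma,\Gamma'$ such that every graph of tree-width at most $M$ has equally many homomorphisms into $\Gamma$ and into $\Gamma'$. In particular, both have the same number of vertices. Give adjacent vertices distance $1$ and other distinct vertices distance $2$, put the uniform distribution on the vertices, and add a root at distance $1$ from all of them. This yields two different spaces $\cX,\cX'\in\XX_{\rm c}\cap\XX_1$. For vertices $x,y$,
\[
 f(r(x,y))=f(2)+\big(f(1)-f(2)\big)\one_{\{x\sim y\}}+\big(f(0)-f(2)\big)\one_{\{x=y\}}.
\]
Expanding the product in \eqref{e:Z} writes $Z^{f,g}_{k,l}$ as a linear combination of homomorphism numbers of minors of the complete bipartite graph $K_{k,l}$ (terms with a loop vanish). These minors have tree-width at most $k\wedge l$. Hence $Z^{f,g}_{k,l}(\cX)=Z^{f,g}_{k,l}(\cX')$ whenever $k\wedge l\le M$.

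The constant sequence $\cX_n:=\cX'$ satisfies the lower mass-bound, but does not converge to $\cX$. So Theorems~\ref{T:det} and~\ref{T:main} fail if $k\wedge l$ is kept bounded, even for finite spaces.\hfill$\qed$
\end{example}

\begin{example}[the packing condition]
No finite part of the series $\fp$ is enough. Let $\cX$ consist of $M$ points of mass $1$ at mutual distance $1$, one of them the root. Let $\cX_n$ have one more point, of mass $1/n$ and at distance $1$ from the others. Then $\cX_n\to\cX$ Gromov-weakly and $p_k(\cX_n)=p_k(\cX)$ for $k\le M$, but the supports do not converge.

Compactness of the limit cannot be dropped from the assumptions of the implication ``3$\Rightarrow$1'' in Theorem~\ref{T:main} either. Let $\cX$ be $\N$ with the discrete metric, masses $2^{-i}$ and root $1$. Let $\cX_n$ have one more point, of mass $1/n$ and at distance $2$ from the others. Then $\cX_n\to\cX$ Gromov-weakly and $\fp(\cX_n)=\fp(\cX)$, but the diameters do not converge.\hfill$\qed$
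\end{example}

\begin{remark}[a single sample]
We do not know whether Corollary~\ref{C:rec} remains true for the multiset of the $\binom k2$ distances within one sample, which would be the direct analogue of the question of S\'os. Step~3 in the proof of Proposition~\ref{P:label} breaks down there, because the duplicated points interact with each other.\hfill$\qed$
\end{remark}

\end{document}
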